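\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{LG}{Loop Gadget}
\newtheorem*{SG}{Segment Gadget}
\newtheorem*{SK}{Skeleton $S$}
\newtheorem*{BL}{Block $B_{j+1}$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\opt}{\textsc{Opt}}

\title{A Lower Bound of $13/4$ for Randomized Graph Exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every randomized algorithm for exploring an unknown undirected, edge-weighted graph has competitive ratio at least $\frac{13}{4}$ against an oblivious adversary, even on planar graphs. The lower bounds of $\frac{10}{3}$ by Birx et al.\ and of $4$ by Balig\'acs adapt the graph to the moves of the agent and apply only to deterministic algorithms. For randomized algorithms, the lower bounds known so far come from cycles, where a ratio of $1.315$ is achievable. Whether the bound $\frac{10}{3}$ itself holds for randomized algorithms remains open.
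\end{abstract}

\section{Introduction}

In online graph exploration, an agent is placed at a vertex, the \emph{origin}, of an unknown connected undirected graph with non-negative edge weights. At each vertex it visits, it is shown the incident edges, their weights, and the identifiers of their other endpoints. It has to visit every vertex and come back to the origin, and it pays the weight of each edge it traverses. We write $\alg(G)$ for the cost of an algorithm and $\opt(G)$ for the length of a shortest closed walk through all vertices. A randomized algorithm is \emph{$\rho$-competitive} if $\E[\alg(G)]\le\rho\cdot\opt(G)+C$ for some constant~$C$, all graphs~$G$ and all origins. The graph is fixed before the algorithm makes its random choices.

The problem goes back to Kalyanasundaram and Pruhs~\cite{KP}, whose algorithm is $16$-competitive on planar graphs (see also~\cite{MMS}). For deterministic algorithms, the lower bound was raised to $\frac52$ by Dobrev et al.~\cite{DKM}, to $\frac{10}{3}$ by Birx et al.~\cite{BDHK}, and to $4$ by Balig\'acs~\cite{Bal}, in each case on planar graphs. These constructions decide where an edge leads, or where a path ends, after seeing the choice of the agent. They therefore give no bound for randomized algorithms. The distinction matters: Balig\'acs, H\k{a}z{\l}a and Volk~\cite{BHV} showed that randomization beats the best deterministic ratio on cycles.

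\paragraph*{Our Results.}
We carry the lower bound of~\cite{BDHK} over to randomized algorithms, with the constant $\frac{13}{4}$ in place of $\frac{10}{3}$ and still on planar graphs (Theorem~\ref{thm:main}). To our knowledge, this is the first randomized lower bound for undirected graphs that exceeds the bounds for cycles. We do not improve the deterministic bound of~$4$.

Our graphs are built from paths with attached loops of random length. At a loop, the agent sees three edges that look alike. To finish the loop before moving on, it has to search, and we show that this costs $\frac{13}{4}$ times the length of the loop. If it skips the search, it is penalized twice: rare heavy edges send it back to loops that it left behind, and it has to go around loops of the next recursive level a second time.

\paragraph*{Related Work.}
The nearest-neighbor algorithm is $\Theta(\log n)$-competitive~\cite{RSL}. Constant ratios were obtained for graphs of bounded genus~\cite{MMS}, for graphs with an excluded minor~\cite{BDHS}, and very recently for all graphs by Balig\'acs, Coester and Zbysi\'nski~\cite{BCZ}. On cycles, the deterministic ratio is $(1+\sqrt3)/2$~\cite{MMO}, and~\cite{BHV} proves randomized lower and upper bounds of $1.115$ and $1.315$. On directed graphs, even the randomized ratio is linear in the number of vertices~\cite{FW}.

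We use several earlier ideas. The recursive replacement of edges by blocks is from~\cite{DKM,BDHK}, and our links play the role of their return edges. Hiding identifiers with edges of weight~$0$, and the use of bundles of parallel edges, appear in~\cite{Bal}. Heavy-tailed distributions are the standard tool for randomized lower bounds in linear search~\cite{BN,KRT}. As usual, we bound the expected cost on a random input~\cite{Yao}.

\paragraph*{Outline.}
Section~\ref{sec:single} describes and analyzes one level of the construction. Section~\ref{sec:rec} applies it recursively and proves the bound of~$\frac{13}{4}$. Section~\ref{sec:concl} discusses the remaining gap.

\section{Lower Bound for a Single Level}\label{sec:single}

We fix $\theta\in(0,\frac14)$, an integer $R$ with $\ln R\ge\theta^{-2}$, and a positive even integer~$b$. We set
\[
n=R^2,\qquad L=Rb,\qquad s=100nL,\qquad W=(n+3)s,\qquad \mu=b\ln R .
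\]
All constants hidden in $O(\cdot)$ are absolute. The quantities $b$, $\mu/R$ and $b\ln(6\ln R/\theta)$ are all $O(\theta)\mu$.

\subsection{Agents}

We work with multigraphs in the \emph{port model}. The edges at each vertex are numbered in uniformly random order, independently for all vertices. At a new vertex, the agent sees the numbers and weights of the incident edges. It also sees which of them lead to visited vertices, and to which vertex and number. The other edges are \emph{open}. Agents may be randomized. Lemma~\ref{lem:ports} will transfer our bound to the original model.

Our graphs have a left and a right \emph{terminal}. The agent starts at the left terminal, has to visit all vertices, and stops at a terminal. Once it has reached the right terminal, it may \emph{jump} for free from a terminal to either terminal, including the one it is at. Jumps model leaving the graph and entering it again when it is part of a larger graph.

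\begin{definition}[Crossing and Tidy Walk]
A \emph{crossing} is a part of the walk, without jumps, that leads from one terminal to the other and meets no terminal in between. The \emph{first phase} is the part of the walk before the first jump and before the second crossing. The walk is \emph{tidy} if the first phase visits all vertices.
\end{definition}

The first phase always ends at the right terminal. A move is \emph{discovering} if it leads to an unvisited vertex, and its edge is then a \emph{discovery edge}. Edges of weight~$1$ are \emph{unit edges}. They will later be replaced by blocks, and the next definition records whether the agent finishes such a block at once.

\begin{definition}[Labeling Agent]\label{def:label}
After each discovering move along a unit edge, and before its next move or jump, a \emph{labeling agent} declares this edge \emph{clean} or \emph{dirty}. For every dirty edge, some later move or jump must arrive at one of its endpoints. The walk of a labeling agent is called tidy only if, in addition, each dirty edge has such a return in the first phase.
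\end{definition}

\subsection{Gadgets}

\begin{LG}
Take a path of $10L$ unit edges and call its middle vertex the \emph{fork}. Attach to the fork a cycle of unit edges, the \emph{loop}, which is chosen as follows.
\begin{itemize}
\item With probability $1-2/R$, the loop is \emph{short}. It has $\ell=\min\{\lceil\lambda\rceil,L\}$ vertices besides the fork, where $\Pr[\lambda>t]=\min\{1,b/t\}$.
\item With probability $1/R$ each, the loop is \emph{left-linked} or \emph{right-linked}. It then has $4L$ edges, and the vertex opposite to the fork is its \emph{mark}.
\end{itemize}
\end{LG}

We have $\mu\le\E[\ell]\le\mu+O(b)$. The expected number $m$ of edges of a loop also satisfies $\mu\le m\le\mu+O(b)$.

\begin{SG}
Put $n$ independent loop gadgets in series with $n+1$ paths of $s$ unit edges, the \emph{gaps}, so that gaps and gadgets alternate. Join the mark of each left-linked loop to the left end of the segment by $n^2$ parallel edges of weight~$W$. Join the mark of each right-linked loop to the right end in the same way. These edges are the \emph{links}.
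\end{SG}

\begin{SK}
Put $n$ segments in series with $n+1$ \emph{connectors}, so that connectors and segments alternate. With probability
\[
\eta=\frac{n^2m}{(n+1)W},
\]
a connector is a single edge of weight $W$, called a \emph{gate}. Otherwise it is a path of $W$ unit edges. All choices are independent. The terminals are the two ends of the series. The \emph{spine} is the path between them that uses no link.
\end{SK}

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\footnotesize]
\draw[thick] (0,0)--(10,0);
\draw[very thick] (10,0)--(12.5,0) node[midway,above]{gate, $W$};
\draw (2.5,0.45) circle (0.45);
\draw (5,0.2) circle (0.2);
\draw (7.5,-0.45) circle (0.45);
\draw[dashed] (2.5,0.9) to[out=160,in=70] node[above left]{links, $W$} (0,0);
\draw[dashed] (7.5,-0.9) to[out=-20,in=-110] node[below right]{links, $W$} (10,0);
\foreach \x/\y in {0/0,2.5/0,5/0,7.5/0,10/0,12.5/0,2.5/0.9,7.5/-0.9}
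  \fill (\x,\y) circle (1.7pt);
\node[below] at (0,0) {$p$};
\node[above] at (10,0) {$q$};
\node[below] at (2.5,0) {left-linked};
\node[below] at (5,0) {short};
\node[above] at (7.5,0) {right-linked};
\end{tikzpicture}
\caption{A segment followed by a gate. At $q$, the agent cannot tell the gate from the links to unvisited marks.}\label{fig:seg}
\end{figure}

The distribution of $S$ is invariant under exchanging left and right. If we draw left-linked loops above the spine and right-linked loops below it (Figure~\ref{fig:seg}), we obtain a planar drawing with both terminals on the outer face.

The spine of a segment has length at most $(n+2)s=W-s$, so links are not shortcuts. The distance $D$ between the terminals is therefore the length of the spine. It does not depend on the random choices, and $D\le 3n^2s$. By the choice of $\eta$, the expected total weight of the gates and the expected number of loop edges are both $n^2m$. Hence
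\begin{equation}\label{eq:balance}
\E[\text{number of unit edges of $S$}]=D.
\end{equation}

For the walk of a labeling agent in $S$, let $U$ be the number of dirty edges and define
\[
Z=\text{cost}-D\cdot(\text{number of crossings})+\theta D\cdot\ind{\text{not tidy}}-\theta U .
\]
The rest of this section proves the following.

\begin{theorem}\label{thm:skeleton}
Every labeling agent satisfies $\E[Z]\ge(\frac{13}{4}-O(\theta))\,n^2m$.
\end{theorem}

\subsection{Analysis of a Loop}

The \emph{height} of a spine vertex is its distance from the left terminal. All vertices of a loop have the height of their fork. The \emph{reduced cost} of a move is its weight minus the height it gains. It is non-negative, and it is at least twice the height that the move loses. It equals $1$ on a loop edge, equals $2$ for a leftward move on a unit edge of the spine, and is at least $s$ on a link.

Let $X$ be the reduced cost of the first phase plus the number of later traversals of loop edges. Every crossing after the first phase costs at least $D$ outside the loops, so
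\begin{equation}\label{eq:X}
\text{cost}-D\cdot(\text{number of crossings})\ge X.
\end{equation}

Fix a segment with left end $p$ and right end $q$. The agent \emph{strays} if, before its first arrival at~$q$, it uses a link of the segment or gets from the right end of one of its gaps to the left end of that gap. A fork is \emph{regular} if the agent reaches it before straying. The \emph{stay} at a regular fork begins with the first arrival there. It ends when the agent uses a link or reaches the far end of one of the two adjacent gaps. For the $i$-th loop gadget of the segment we use the following notation.
\begin{itemize}
\item $X_i$ is the part of $X$ that is incurred on edges of the gadget.
\item $T_i$ is the number of clean edges among the $5L$ spine edges to the right of the fork.
\item $F_i$ is the event that the loop is right-linked and its mark is unvisited when the stay ends.
\item $F_i'$ is the event that the stay ends at the far end of the left gap.
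\end{itemize}

\begin{lemma}\label{lem:loop}
Condition on the set of left-linked loops of the segment, on its first $i-1$ loops, and on the run up to the first arrival at fork $i$. Suppose that fork $i$ is regular and its loop is not left-linked. Then, with $\Lambda=12R\mu$,
\begin{enumerate}
\item[(a)] $\E\big[X_i+\Lambda\ind{F_i}\big]\ge(\frac{13}{4}-O(\theta))\mu$,
\item[(b)] $\E\big[X_i+\theta T_i+\Lambda\ind{F_i'}\big]\ge(\frac43-O(\theta))\mu$.
\end{enumerate}
\end{lemma}

The proof uses a potential function. Let $\gamma=0.77$, and let $\Phi(x,y,z)$ be the largest of the three arguments plus $\gamma$ times the second largest. Define
\[
f(x,w)=\begin{cases}1+\ln\frac{2x}{x+w}&\text{if } w\le x,\\[2pt] \frac{2x}{x+w}&\text{if } w>x,\end{cases}
\qquad
c(x,y,z)=\frac{2x}{3(y+z)}+\frac{f(x,y)+f(x,z)}{3}.
\]

\begin{lemma}\label{lem:ineq}
For $x>0$ and $0<y\le z$, we have $c(x,y,z)\ge\frac94\ln\frac{\Phi(x,y,z)}{z+\gamma y}$.
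\end{lemma}

\begin{proof}
By homogeneity, assume $y+z=1$. If $x\le y$, the right-hand side is $0$ and the claim holds.

Let $y<x<z$. Then $f(x,y)\ge1$ and $f(x,z)\ge x$, so $c\ge x+\frac13$. Moreover $\frac{z+\gamma x}{z+\gamma y}\le1+\gamma x$, since this is equivalent to $(1-\gamma)xy\le y$. The concave function $\frac94\ln(1+\gamma x)-x$ attains its maximum at $1+\gamma x=\frac94\gamma$, where its value is less than $0.29$. This settles the case.

Let $x\ge z\ge\frac12$. From $(x+y)(x+z)\le(x+\frac12)^2$ we get $c\ge\frac23k(x)$, where
\[
k(x)=x+1+\ln\frac{4x}{2x+1}.
\]
The quotient $\frac{x+\gamma z}{z+\gamma(1-z)}$ is monotone in $z$, so it is at most its value at $z=1$ or at $z=\frac12$. It thus suffices to show that
\[
g_1(x)=k(x)-\tfrac{27}{8}\ln(x+\gamma)\qquad\text{and}\qquad g_2(x)=k(x)-\tfrac{27}{8}\ln\frac{2x+\gamma}{1+\gamma}
\]
are non-negative for $x\ge\frac12$. On $[\frac12,1]$ we have $g_2(x)\ge g_1(x)\ge x+1-\frac{27}{8}\ln(x+\gamma)$. The last expression is decreasing there and exceeds $0.07$ at $x=1$.

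On $[1,\infty)$ both functions are convex, because
\[
-k''(x)=\frac{x+1/4}{x^2(x+1/2)^2}\le\frac{5/4}{(x+1/2)^2}\le\frac{27/8}{(x+\gamma)^2}\le\frac{27/8}{(x+\gamma/2)^2}.
\]
Using $k'(x)=1+\frac1{x(2x+1)}$, direct evaluation gives
\begin{align*}
g_1'(2.3)<0<g_1'(2.4)<0.008,&\qquad g_1(2.4)>0.009,\\
-0.006<g_2'(2.8)<0<g_2'(2.9),&\qquad g_2(2.8)>0.006.
\end{align*}
So the minima lie in $[2.3,2.4]$ and $[2.8,2.9]$, and the tangents at $2.4$ and $2.8$ show that they are positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
Before it reaches a regular fork, the agent learns nothing about its loop, except through the links at $p$. Under our conditioning, the loop is thus right-linked with probability at least $1/R$ and short with probability $1-O(\theta)$, and $\lambda$ has its original distribution.

The three open edges at the fork start three \emph{rays}. A uniformly random one continues the spine, and the other two are the \emph{arms} of the loop. A \emph{scenario} specifies the spine ray and the loop. Fix the random bits of the agent and use the same random edge numbers along the rays in all scenarios. The \emph{reference run} is the run in which all three rays are infinite paths. The \emph{depth} of a ray is the number of its vertices visited so far. A scenario with a short loop is \emph{pending} while the depths of its arms sum to less than~$\ell$. During the stay, the true run agrees with the reference run, labels included, as long as the scenario is pending or, for a linked loop, the mark is unvisited.

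Suppose that the reference run reaches the far end of the left gap before any ray has depth $L/2$. Then $F_i$ and $F_i'$ both occur whenever the loop is right-linked, and both claims follow. Otherwise some ray reaches depth $L/2$, since the agent has to finish in every scenario. An \emph{excursion} is a part of the reference run that enters a ray from the fork and lasts until the next return to the fork, if there is one. The first excursion that reaches depth $L/2$ is \emph{critical}. The \emph{rounded depth} of a ray is the maximum of its depth and~$b$. Let $h$ be the largest rounded depth at the start of the critical excursion.

From now on, unless we speak of a right-linked loop, probabilities and expectations are conditioned on the loop being short. This loses a factor of $1-O(\theta)$.

\emph{Before the critical excursion.}
An excursion to depth $x$ that is completed while the scenario is pending contributes at least $2x$ to $X_i$, on any ray. Let $X'$ be the sum of these terms $2x$ before the critical excursion. We have
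\begin{equation}\label{eq:split}
X_i\ge\ell+X'-\Delta+X'',
\end{equation}
where $\Delta$ and $X''\ge0$ are defined as follows.
\begin{itemize}
\item Suppose that the scenario stops being pending before the critical excursion, when one arm reaches depth $t$ and the other has depth $w=\ell-t$. The current excursion and the return to the fork cost at least $t+\min\{t,w\}=\ell-(w-t)^+$. We set $\Delta=(w-t)^+$ and $X''=0$.
\item Otherwise, $\Delta$ is the number of loop vertices other than the fork visited before the critical excursion. We let $X''$ be the part of $X_i$ incurred from then on, not counting the $\ell-\Delta$ moves that discover the remaining loop vertices.
\end{itemize}
We claim that
\begin{equation}\label{eq:search}
\E[X'-\Delta]\ge\tfrac94\,b\ln(h/b)-O(b).
\end{equation}
Since $t\cdot\Pr[\lambda>t]\le b$ for all $t$, the second case contributes at most $b$ to $\E[\Delta]$.

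For the first case, fix the pair of arms. When one of them is extended while the other has depth $w$, the contribution to $\E[\Delta]$ is at most the integral of $(w-t)^+$ times the density of $\lambda$ at $w+t$, over the new depths $t$. This density is $b/(w+t)^2$ if $w+t\ge b$, and $0$ otherwise. The integrand is at most $1$, so depths $t\le b$ contribute at most $2b$ in total. For the remaining depths, let
\[
\psi(v)=\int_v^1\frac{1-t}{(1+t)^2}\,dt=\frac{2}{1+v}-1+\ln\frac{1+v}{2}\qquad(0\le v\le1).
\]
Extending the shallower arm from $t$ to $t'$, with $b\le t\le t'\le w$, contributes at most $b(\psi(t/w)-\psi(t'/w))$. Consider $\psi$ evaluated at the ratio of the smaller to the larger rounded depth of the two arms. It starts at $0$ and is never negative, so its total decrease is at most its total increase. An excursion to depth $x$ increases it by at most $\psi(w/x)$ if the other arm has rounded depth $w<x$, and not at all otherwise. We charge these increases to the excursions.

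Now consider an excursion before the critical one that raises the rounded depth of its ray from $u$ to $x$. Let $y\le z$ be the other two rounded depths. Any two depths sum to less than $L$, so the scenario is still pending after the excursion with probability at least
\[
\frac b3\Big(\frac1{y+z}+\frac1{x+y}+\frac1{x+z}\Big).
\]
For $w<x$ we have $\frac{2x}{x+w}-\psi(w/x)=f(x,w)$. The contribution of the excursion to $\E[X']$, less its charges, is therefore at least $b\cdot c(x,y,z)$. By Lemma~\ref{lem:ineq} and $\Phi(u,y,z)\ge z+\gamma y$, this is at least $\frac94b$ times the increase of $\ln\Phi$. The potential $\Phi$ starts at $(1+\gamma)b$ and ends at $h$ or more, which proves~\eqref{eq:search}.

\emph{The critical excursion.}
Let $H$ be the event that the critical excursion is on the spine ray and that the scenario is pending at its start. Then $\Pr[H]\ge\frac13\cdot\frac{b}{2h}$. There are two cases.

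\emph{Case 1: The critical excursion returns to the fork before reaching depth $5L+s$.}
On $H$ we have $X''\ge L$. As $v/6-\frac94\ln v$ is bounded from below for $v>0$,
\[
\E[X'']\ge\frac{bL}{6h}\ge\tfrac94\,b\ln(L/h)-O(b).
\]
With \eqref{eq:split} and \eqref{eq:search}, we get $\E[X_i]\ge\mu+\frac94\mu-O(b)$. This proves both claims.

\emph{Case 2: The critical excursion reaches depth $5L+s$.}
If the loop is right-linked and the critical ray is the spine, then $F_i$ occurs. This has probability at least $1/(3R)$, which proves~(a).

For (b), let $t_0=2h\ln R/\theta$. Suppose that the reference run declares at least $t_0$ of the first $L$ edges of the critical ray clean. Then $T_i\ge t_0$ on $H$, so $\E[\theta T_i]\ge\mu/3$. Since always $X_i\ge\ell$, claim~(b) follows.

So suppose that fewer than $t_0$ of these edges are clean, and let $t_1=t_0+2h+2\le6h\ln R/\theta$. With probability $\frac23$, the critical ray is an arm. If moreover $\ell>t_1$, the critical excursion discovers all remaining loop vertices, and there are at least $\ell-2h$ of them. Consider its discovery edges except the first and the last. They are labeled as in the reference run and are not incident to the fork, and at least $\ell-t_1$ of them are dirty. Each dirty one needs a later non-discovering move on the loop that arrives at one of its endpoints, and such a move serves at most two edges. Hence $X''\ge(\ell-t_1)/2$, and
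\[
\E[X'']\ge\tfrac13\E[(\ell-t_1)^+]\ge\tfrac13\,b\ln(L/t_1)\ge\tfrac13\,b\ln(L/h)-O(\theta)\mu .
\]
With \eqref{eq:split}, \eqref{eq:search} and $h\ge b$, we get $\E[X_i]\ge\mu+\frac13\mu-O(\theta)\mu$, which proves~(b).
\end{proof}

\subsection{Analysis of the Skeleton}

Part (a) of Lemma~\ref{lem:loop} contains an artificial penalty $\Lambda$, which we can afford once per segment. After the agent has left a right-linked loop behind, we use part (b) instead and let the gate make up the difference.

\begin{lemma}\label{lem:segment}
Let $X^*$ be the part of $X$ that is incurred on the edges of a fixed segment. Then
\[
\E\Big[X^*+\theta\,\ind{\text{not tidy}}\sum_{i=1}^nT_i\Big]\ge\big(\tfrac{13}{4}-O(\theta)\big)n\mu .
\]
\end{lemma}

\begin{proof}
The regular forks are the first $K$ forks, for some random $K$. Let $J$ be the least $i\le K$ for which $F_i$ occurs, and $J=K$ if there is none. The events $i\le J$ and $J<i\le K$ are determined by the conditioning in Lemma~\ref{lem:loop}. We apply part (a) for $i\le J$ and part (b) for $J<i\le K$.

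At most one $F_i$ with $i\le J$ occurs. At most one $F_i'$ with $i\le K$ occurs, because $F_i'$ implies straying. The penalties thus total at most $2\Lambda=O(\theta)n\mu$. The lemma does not cover left-linked loops, but their expected number is only $n/R$. Writing $T=\sum_{J<i\le K}T_i$, we obtain
\begin{equation}\label{eq:forks}
\E\Big[\sum_{i\le K}X_i+\theta T\Big]\ge\tfrac{13}{4}\mu\,\E[J]+\tfrac43\mu\,\E[K-J]-O(\theta)n\mu .
\end{equation}
Let $X^\circ$ be the part of $X^*$ incurred on gaps and links, and let $Q=X^\circ-\theta T\,\ind{\text{tidy}}$. The quantity in the lemma is at least the left-hand side of \eqref{eq:forks} plus $\E[Q]$. Since $\frac43+2\ge\frac{13}{4}$, it suffices to show that
\begin{equation}\label{eq:Q}
\E[Q]\ge\tfrac{13}{4}\mu\,\E[n-K]+(2-O(\theta))\mu\,\E[K-J].
\end{equation}
Note that $T\le5nL=s/20$. If the agent strays, then $X^\circ\ge s$, and so $Q\ge4n\mu$. If it does not stray, then $K=n$, and for $J=n$ we have $Q\ge0$. Both are enough for~\eqref{eq:Q}.

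It remains to treat an agent that arrives at $q$ without straying and with $J<n$. The mark $v$ of loop $J$ is then still unvisited. If $v$ is not visited in the first phase, the walk is not tidy and $Q\ge0$. If it is, the agent descends from $q$ through the heights of $n-J+1$ gaps, and it can do so only on gaps and links of the segment. Then $X^\circ\ge2s(n-J+1)$ and $Q\ge2s(n-J)$.

The connector following $q$ is a gate with probability $\eta$, independently of the run so far and of the loops. Suppose that it is a gate. While $v$ is unvisited and the gate is unused, the open edges of weight $W$ at $q$ include $n^2$ links to $v$, and their order is uniformly random. So whenever the agent picks one of them, it picks the gate with probability at most $1/n^2$. Every other pick discovers one of at most $n$ marks. Thus $v$ is visited before the gate is used, and hence in the first phase, with probability at least $1-1/n$. The conditional expectation of $Q$ is therefore at least
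\[
2s\eta\Big(1-\frac1n\Big)(n-J)=\frac{2n(n-1)}{(n+1)(n+3)}\,m\,(n-J)\ge(2-O(\theta))\mu\,(n-J).
\]
This proves \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Let $Y$ be the number of loop edges and $C$ the number of clean spine edges. If the walk is not tidy, then $U\le D-C+Y$, and \eqref{eq:X} gives $Z\ge X+\theta C-\theta Y$.

Suppose that the walk is tidy, and let $g$ be the number of gates. The first phase costs at most $D+X$ and uses every gate, so it has at most $D+X-(W-1)g$ moves. It discovers all vertices, so at least $D-(W-1)g$ of its moves are discovering. At most $X$ moves are therefore non-discovering. Each of them is a return for at most four dirty edges, so $U\le4X$ and $Z\ge(1-4\theta)X$.

In both cases,
\[
Z\ge(1-4\theta)\big(X+\theta C\,\ind{\text{not tidy}}\big)-\theta Y.
\]
The theorem follows by summing Lemma~\ref{lem:segment} over the $n$ segments and using $\E[Y]=n^2m$ and $m=(1+O(\theta))\mu$.
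\end{proof}

\section{Recursive Construction: Lower Bound of $13/4$}\label{sec:rec}

We now replace the unit edges of the skeleton by smaller copies of the construction. Each level will add some amount $\delta$ to the cost of the optimum and about $\frac{13}{4}\delta$ to the cost of the agent. This yields our main result.

\begin{theorem}\label{thm:main}
For every randomized algorithm $\alg$ and every $\varepsilon>0$, there is a planar graph $G$ with an origin such that $\opt(G)>0$ and $\E[\alg(G)]\ge(\frac{13}{4}-\varepsilon)\cdot\opt(G)$.
\end{theorem}

The parameters $\theta$, $R$ and $n$ are the same on all levels. Only $b$ changes.

\subsection{Recursion Basis}

\begin{definition}[Block]
A \emph{block} is a finitely supported distribution of connected, weighted, planar multigraphs with two terminals that lie on the outer face and have distance~$1$. The distribution must be invariant under exchanging the terminals. The \emph{score} of a walk in a block is
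\[
\text{cost}-(\text{number of crossings})+\theta\cdot\ind{\text{not tidy}}.
\]
For a block $B$, let $a(B)$ be the infimum of the expected score over all agents (without labels). Let $o(B)$ be the expected length of a shortest walk from the left to the right terminal that visits all vertices.
\end{definition}

The block $B_0$ is a single unit edge. It has $a(B_0)=0$ and $o(B_0)=1$.

\subsection{Recursive Construction}

\begin{BL}
Let $A$ be $1$ plus twice the largest total edge weight in the support of $B_j$, and choose an even integer $b\ge A$. Draw the skeleton $S$ for this $b$. Replace each unit edge $e$ by an independent copy $B^e$ of $B_j$, whose terminals are the endpoints of~$e$. Finally, divide all weights by $D$.
\end{BL}

The replacement preserves planarity, symmetry and the distances between skeleton vertices, so $B_{j+1}$ is a block. Let $\delta_j=n^2m/D$ for the parameters of this level. We have
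\begin{equation}\label{eq:delta}
\delta_j\ge\frac{\mu}{3s}=\frac{\ln R}{300\,nR},
\end{equation}
and this bound does not depend on $j$.

\subsection{Analysis of the Recursive Costs}

\begin{lemma}\label{lem:opt}
We have $o(B_{j+1})\le o(B_j)+\delta_j$.
\end{lemma}

\begin{proof}
Follow the spine and go around each loop once, using an optimal walk in every copy of $B_j$. By \eqref{eq:balance}, the expected cost before scaling is $D\cdot o(B_j)$ for the copies and $n^2m$ for the gates.
\end{proof}

\begin{lemma}\label{lem:alg}
We have $a(B_{j+1})\ge a(B_j)+(\frac{13}{4}-O(\theta))\delta_j$.
\end{lemma}

\begin{proof}
Fix an agent for $B_{j+1}$, and measure costs before scaling. We derive from it a labeling agent for $S$ and an agent for each copy of $B_j$.

\emph{The agent for $S$.}
This agent simulates the given one. When it first sees a unit edge $e$, it draws $B^e$ itself, with the left terminal at the visited endpoint. By the symmetry of $B_j$, this produces the correct distribution. It also draws the edge numbers of the simulated graph. It moves along $e$ whenever the simulated agent completes a crossing of $B^e$, and it copies jumps and moves along links and gates.

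It declares a discovery edge $e$ clean if $B^e$ is completely visited when the simulated agent starts the next crossing of a copy, move along a link or gate, or jump. If there is no such step, $e$ is clean as well. The label is thus known before the next move or jump in $S$ is made. If $e$ is dirty, the remaining vertices of $B^e$ are visited either during a second crossing of $B^e$ or after a return to an endpoint of $e$. So the rule of Definition~\ref{def:label} is obeyed. For the same reason, the walk in $S$ is tidy whenever the walk in $B_{j+1}$ is tidy.

Let $Y_e$ be the cost incurred in $B^e$ minus the number of crossings of $B^e$. The total cost is the cost of the walk in $S$ plus $\sum_eY_e$. Therefore
\begin{equation}\label{eq:decomp}
D\cdot\text{score}\ge Z+\sum_e\big(Y_e+\theta\,\ind{e\text{ is dirty}}\big).
\end{equation}

\emph{The agent for $B^e$.}
Fix the skeleton and a unit edge $e$. Given a random instance of $B_j$, this agent uses it as $B^e$, with the left terminal at the endpoint of $e$ that is visited first. It simulates the rest of the graph and the given agent, and it copies the moves inside $B^e$.

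Suppose that $e$ becomes a discovery edge. From then on, the agent inserts a jump whenever the simulated agent resumes in $B^e$ after a jump or a move along another edge of $S$. Its walk is tidy exactly if $e$ is clean, so its score is $Y_e+\theta\,\ind{e\text{ is dirty}}$.

Otherwise, the second endpoint of $e$ is first reached from outside $B^e$. At this moment the agent abandons the simulation and tours $B^e$ by depth-first search from the left terminal. Its cost before that is at most $Y_e$, since every later crossing of $B^e$ by the simulated agent costs at least $1$. So its score is at most $Y_e+A$.

By the definition of $a(B_j)$, we conclude that
\begin{equation}\label{eq:copy}
\E\big[Y_e+\theta\,\ind{e\text{ is dirty}}\;\big|\;S\big]\ge a(B_j)-A\cdot\Pr[e\text{ is not a discovery edge}\mid S].
\end{equation}

\emph{Summing up.}
If $S$ has $N$ vertices, it has at most $N-1+n^2$ unit edges and exactly $N-1$ discovery edges. At most $n(n+2)+2$ vertices are incident to links or gates, which bounds the number of discovery edges of weight $W$. So at most $3n^2$ unit edges are not discovery edges. Combining \eqref{eq:balance}, \eqref{eq:decomp}, \eqref{eq:copy} and Theorem~\ref{thm:skeleton} gives
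\[
D\cdot\E[\text{score}]\ge\big(\tfrac{13}{4}-O(\theta)\big)n^2m+D\cdot a(B_j)-3n^2A .
\]
The lemma follows because $A\le b=O(\theta)m$.
\end{proof}

\subsection{Analysis of the Competitive Ratio}

We return to the original model by a randomized version of the vertex replacement in~\cite{Bal}.

\begin{lemma}\label{lem:ports}
For every block $B$, there is a finitely supported distribution of simple planar graphs $G$ with an origin such that $\opt(G)>0$, $\E[\opt(G)]\le o(B)+1$, and $\E[\alg(G)]\ge a(B)$ for every randomized algorithm $\alg$.
\end{lemma}

\begin{proof}
Draw a multigraph from $B$. Replace each vertex by a star with edges of weight $0$ and one leaf per incident edge, and attach each original edge to its two leaves. The result is simple and planar. Its origin is the center of the star of the left terminal. Assign identifiers by a uniformly random injection into a fixed, sufficiently large finite set. A tour can follow an optimal walk to the right terminal and return at cost $1$, so $\E[\opt(G)]\le o(B)+1$. Clearly $\opt(G)\ge2$.

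An agent in the port model can simulate $\alg$ on $G$. At a new vertex, it draws uniformly random unused identifiers for those vertices of the star, and those leaves adjacent to the star, that have none yet. It knows which ones these are, because it sees which edges lead to visited vertices. This agent has the same cost as $\alg$, stops at the left terminal, and makes at least one crossing. Its score is thus at most its cost, and $\E[\alg(G)]\ge a(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon<1$. Choose $\theta$ so small that the term $O(\theta)$ in Lemma~\ref{lem:alg} is at most $\varepsilon/2$, and let $\sigma_j=\delta_0+\dots+\delta_{j-1}$. By Lemmas~\ref{lem:opt}, \ref{lem:alg} and~\ref{lem:ports}, the distribution obtained from $B_j$ satisfies
\[
\frac{\E[\alg(G)]}{\E[\opt(G)]}\ge\frac{(\frac{13}{4}-\frac\varepsilon2)\,\sigma_j}{\sigma_j+2}.
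\]
By \eqref{eq:delta}, $\sigma_j\to\infty$, so the right-hand side exceeds $\frac{13}{4}-\varepsilon$ for large $j$. Some graph in the support then has the claimed property.
\end{proof}

\section{Conclusion}\label{sec:concl}

Our distributions do not depend on the algorithm, so we may multiply all their weights by a large factor. This makes any additive constant irrelevant.

\begin{corollary}
No randomized algorithm for online graph exploration is $\rho$-competitive for any $\rho<\frac{13}{4}$, even on planar graphs. The best randomized competitive ratio on planar graphs thus lies between $\frac{13}{4}$ and the bound of $16$ from~\cite{KP,MMS}.
\end{corollary}

The result falls short of the deterministic bound of~\cite{BDHK} by $\frac1{12}$. The loss occurs in one place. An agent that leaves loops behind already pays $\frac43+2=\frac{10}{3}$ per unit of loop length in Lemma~\ref{lem:segment}, while an agent that searches is charged only $1+\frac94$ in Lemma~\ref{lem:loop}. Raising $\frac94$ to $\frac73$ would give $\frac{10}{3}$. We do not expect this to be possible with our loop gadget: a numerical evaluation of the agent that cycles through the three rays, and multiplies its depth by $3.4$ in every excursion, gives about $2.26$ in place of $\frac94$. It remains open whether the bounds of $\frac{10}{3}$ and $4$ hold for randomized algorithms.

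\end{document}
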